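\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\bB}{\mathbb B}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute et}}
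\newcommand{\hot}{\widehat\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[A Riemann--Hilbert functor to Galois representations]{A $p$-adic Riemann--Hilbert functor to Galois representations on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal projective variety of positive dimension over a complete algebraically closed extension $C$ of $\bQ_p$, and let $G$ be the absolute Galois group of its function field. We show that all $\bB_{\dR}^+$-local systems on $X$ embed fully faithfully into filtered $B_{\dR}^+$-linear representations of $G$, and likewise modulo every power of $t$. The functor takes sections with poles along an ample divisor on the absolute integral closure of $X$. One sufficiently large step of the filtration already determines a local system and all morphisms out of it. In particular, every Higgs bundle on a smooth projective variety is determined by a single $C$-linear Banach representation of $G$. No smallness, semistability or vanishing of Chern classes is assumed. We also prove a local version for the \'etale fundamental group of a small affine.
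\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Over the complex numbers, the Riemann--Hilbert correspondence turns a connection into a representation of a group on a vector space. The functions on the variety play no role on the second side.

Let $X$ be a smooth rigid space over a complete algebraically closed field $C\supset\bQ_p$. In the $p$-adic theory, the place of representations is taken by locally free modules over the sheaves $\hO$ and $\bB_{\dR}^+$ on the $v$-site of $X$. For proper $X$, the former are equivalent to Higgs bundles, by Faltings \cite{Fal} for curves and by Heuer \cite{Heu} in general. For the latter, Yu \cite{Yu} proved a sheafified comparison with $t$-connections. Liu, Ma, Nie, Qu and Wang \cite{LMNQW} obtained an equivalence on the Hitchin-small locus when $X$ has a liftable semi-stable model. See \cite{CLWYZ} for a version over Robba rings, and \cite{ALBRCS} for an approach through analytic stacks.

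The ``Betti side'' of these results still consists of modules over a large sheaf of functions on $X$. Finite-dimensional representations of $\pi_1(X)$ account for only a small part of it. On a projective curve they give only semistable Higgs bundles of degree zero, and Faltings asked whether they give all of these; see \cite{DW,XZ} for results on this question. On $\bP^d$ they give only trivial objects. This leaves a basic question.

\emph{Can arbitrary $\bB_{\dR}^+$-local systems, together with their morphisms, be described by representations of a group with constant coefficients?}

We show that they can, on projective varieties of every dimension. The representations are infinite-dimensional, and the group is the Galois group of the function field.

The closest precedent that we know in the literature is arithmetic. Let $K$ be a finite extension of $\bQ_p$. Fontaine \cite{Fon} proved that a continuous $\bQ_p$-linear $G_K$-equivariant map between $B_{\dR}^+$-representations of finite length is automatically $B_{\dR}^+$-linear. Our theorems are geometric analogues of this fact. They are also similar in spirit to Le Bras's description of Banach--Colmez spaces as sections of sheaves on the Fargues--Fontaine curve \cite{LB}.

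\subsection{Main results}
Let $X$ be a normal integral projective variety over $C$ of dimension $d\geq1$, and let $D$ be an ample effective Cartier divisor on $X$. Put
\[G=\Gal\big(\overline{C(X)}/C(X)\big).\]
The normalization of $X$ in $\overline{C(X)}$ defines a perfectoid space $X^+$ with an action of $G$. For $1\leq n\leq\infty$, write $B_n=B_{\dR}^+/t^n$ and $\bB_n=\bB_{\dR}^+/t^n$, where $t^\infty=0$. A \emph{$\bB_n$-local system} is a finite locally free $\bB_n$-module on the $v$-site.

Local equations of $D$ have all $p$-power roots on $X^+$. So $\cO(D)$ lifts canonically to an equivariant invertible $\bB_{\dR}^+$-module on $X^+$ (Construction \ref{con:twist}). For a $\bB_n$-local system $\bL$ on $X$ and $m\geq0$, we define
\[\bV_m(\bL)=\rH^0\big(X^+,\bL(mD)\big).\]
We regard it only as a topological $B_n$-module with a continuous $B_n$-linear action of $G$. For $n=1$ it is a unitary Banach representation of $G$ over $C$.

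\begin{thm}\label{thm:main}
Let $\bL$ be a $\bB_n$-local system on $X$. There is an integer $m_0$, depending only on $X$, $D$ and $\bL/t$, such that the following hold for all $m\geq m_0$.
\begin{enumerate}
\item The module $\bV_m(\bL)$ generates $\bL(mD)$, and $\rH^q(X^+,\bL(mD))=0$ for $q>0$.
\item For every $\bB_n$-local system $\bM$ on $X$, the map
\[\Hom_{\bB_n}(\bL,\bM)\longrightarrow\Hom^{\mathrm{cont}}_{B_n[G]}\big(\bV_m(\bL),\bV_m(\bM)\big)\]
is bijective.
\end{enumerate}
\end{thm}

The inclusions $\bV_0(\bL)\subset\bV_1(\bL)\subset\cdots$ define a filtered representation $\bV_\bullet(\bL)$. By a morphism of filtered representations we mean a compatible family of continuous $B_n[G]$-linear maps on the steps.

\begin{cor}\label{cor:filtered}
The functor $\bV_\bullet$ is fully faithful on the category of all $\bB_n$-local systems on $X$. If $\bL$ comes from a continuous representation $\rho$ of $\pi_1(X)$ on a finite free $B_n$-module, then $\bV_0(\bL)=\rho$.
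\end{cor}

So $\bV_\bullet$ extends the monodromy representation to local systems that have no finite-dimensional one. Composing with the known equivalences, we obtain functors on the de Rham and Dolbeault sides.

\begin{cor}\label{cor:RH}
Assume that $X$ is smooth.
\begin{enumerate}
\item A lifting of $X$ to $B_2$ and an exponential for $C$ determine a fully faithful functor from all Higgs bundles on $X$ to filtered Banach representations of $G$ over $C$.
\item Suppose that $X$ has a semi-stable formal model with a lifting as in \cite{LMNQW}, and let $\widetilde X_n$ be the induced lifting of $X$ to $B_n$. Then Hitchin-small integrable connections on $\widetilde X_n$ embed fully faithfully into filtered representations of $G$ over $B_n$.
\end{enumerate}
In both cases, given two objects and a sufficiently large $m$, the objects are isomorphic if and only if the $m$-th steps of their representations are.
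\end{cor}

Locally, no twist is needed and the \'etale fundamental group suffices.

\begin{thm}\label{thm:local}
Let $U$ be the generic fiber of a connected affine formal scheme which is \'etale over $\Spf\cO_C\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$, where $d\geq1$. Let $\widetilde U$ be its universal pro-finite-\'etale cover. Then $\bL\mapsto\bL(\widetilde U)$ is a fully faithful functor from $\bB_n$-local systems on $U$ to continuous $B_n$-linear representations of $\pi_1(U)$.
\end{thm}

For $n=1$, this says that a generalized representation in the sense of Faltings is determined by its underlying $C$-linear representation. Its module structure is redundant.

\begin{rmk}
We do not describe the essential image of these functors, and we do not prove a statement about moduli stacks. Our results also do not address Faltings' question on finite-dimensional representations.
\end{rmk}

\subsection{Strategy for the proof and organization of this paper}
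Let $V$ be an equivariant vector bundle on $X^+$. Let $x$ be a Gauss point of $X^+$, with completed residue field $C'$ and stabilizer $H\subset G$. Put
\begin{equation}\label{eq:N}
N_x(V)=\Ker\big(\rH^0(X^+,V)\hot_CC'\longrightarrow V_x\big).
\end{equation}
The main step is to show that, when $V$ is positive enough, $N_x(V)$ has no non-zero finite-dimensional $H$-equivariant quotient. An equivariant map between spaces of sections then acts fiber by fiber, and so comes from a map of sheaves.

The group $H$ has cohomological dimension $d$, and $\rH^d(H,C')\neq0$. So it is enough to prove a vanishing theorem for $\rH^d(H,-)$. We compute this cohomology on the twisted form $Y=(X^+\times_CC')/H$. The point $x$ gives a rational point of $Y$, and Kummer theory shows that at \emph{every other} point the residue field has a finite extension that is perfectoid. This lowers the relevant cohomological dimension from $2d$ to $d$, and the vanishing follows by right exactness.

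The idea of twisting a tower by the Galois group of a $p$-adic generic point comes from Mochizuki's work in anabelian geometry \cite{Moc}. The Galois cohomology that we use goes back to Tate \cite{Tat} and Faltings. The positivity comes from Bhatt's vanishing theorem for absolute integral closures \cite{Bha,BMP}.

In \S\ref{sec:review} we recall $X^+$ and prove a Serre-type theorem on it. The main step is carried out in \S\ref{sec:global}. Its local analogue, which has a more elementary proof, is in \S\ref{sec:local}. In \S\ref{sec:proof} we pass from $\hO$ to $\bB_n$ and deduce the results above.

\subsection{Notations}
Let $\fm_C$ be the maximal ideal of $\cO_C$. A module is \emph{almost zero} if $\fm_C$ kills it. We fix a compatible system $\epsilon$ of primitive $p$-power roots of unity, put $t=\log[\epsilon]$, and identify $\bZ_p(1)$ with $\bZ_p$. All groups below act trivially on $B_{\dR}^+=B_{\dR}^+(C)$. Group cohomology is continuous. On a perfectoid space, $\cO^+$ denotes the integral structure sheaf.

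We use the following standard facts about an affinoid perfectoid space. The higher cohomology of $\cO^+$ and $\cO^+/p$ is almost zero in the analytic, \'etale and $v$-topologies \cite{Sch3}. Vector bundles in the $v$-topology are given by finite projective modules and are acyclic \cite[Th. 3.5.8]{KL}. By d\'evissage, the same holds for finite locally free $\bB_n$-modules. Their sections are $\bQ_p$-Banach spaces for $n<\infty$ and Fr\'echet spaces for $n=\infty$. We topologize sections over $X^+$ by means of a finite affinoid cover.

\section{Review of absolute integral closures}\label{sec:review}

\subsection{The perfectoid space $X^+$}
Let $X_i$ run through the normalizations of $X$ in the finite Galois subextensions of $\overline{C(X)}/C(X)$. Let $X^+$ be the limit of the associated diamonds. Fix $a\geq1$ and a finite surjection $\pi:X\to\bP^d$ with $\pi^*\cO(1)=\cO(aD)$. Write $x_0,\dots,x_d$ for the homogeneous coordinates, and let $U_k\subset X^+$ be the preimage of the polydisc $\{|x_j|\leq|x_k|\text{ for all }j\}$.

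The integral closure $A$ of $\cO_C[x_0/x_k,\dots,x_d/x_k]$ in $\overline{C(X)}$ is a normal domain in which every element has a $p$-th root. So its $p$-adic completion $\widehat A$ is perfectoid, and $U_k=\Spa(\widehat A[1/p],\widehat A)$. Thus $X^+$ is a perfectoid space. The same argument applies to the preimage of any rescaled polydisc.

A \emph{Gauss point} of $X^+$ is a point $x$ above the Gauss point of $\bP^d$. Equivalently, it is an extension of the Gauss norm of $C(\bP^d)$ to $\overline{C(X)}$. We write $F$ and $C'$ for the corresponding completions of $C(X)$ and $\overline{C(X)}$. Then $C'$ is a completed algebraic closure of $F$, and the stabilizer $H\subset G$ of $x$ is the absolute Galois group of $F$.

An \emph{equivariant $\bB_n$-bundle} is a finite locally free $\bB_n$-module on $X^+$ with a compatible continuous action of $G$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
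\item A section over $U_k$ of a finite locally free $\bB_n$-module is zero if it vanishes at all Gauss points.
\item Pullback from $\bB_n$-local systems on $X$ to equivariant $\bB_n$-bundles is fully faithful.
\item The map $\cO_C/p\to\rH^0(X^+,\cO^+/p)$ is an almost isomorphism. Consequently $\rH^0(X^+,\bB_n)=B_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For Item (1): At each finite level, the spectral norm on the preimage of the polydisc is the maximum over the points above the Gauss point. By density, the norm on $\hO(U_k)$ is the supremum over Gauss points. This proves the claim for $\hO$, hence for finite projective modules, hence in general by the $t$-adic filtration.

For Item (2): As $X$ is normal, $G$ acts transitively on the geometric fibers of $X^+\to X$. So $X^+\to X$ and $\underline G\times X^+\to X^+\times_XX^+$ are $v$-covers. Apply descent to $\bL^\vee\otimes\bM$.

For Item (3): The group $\rH^0(X_i,\cO^+/p)$ injects into the corresponding group for a resolution of $X_i$. The latter is almost $\cO_C/p$ by the primitive comparison theorem \cite[Th. 5.1]{Sch1}. Passing to the colimit gives the first claim. D\'evissage in $p$, and then in $t$, gives the second.
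\end{proof}

\begin{construction}\label{con:twist}
Choose local equations $f_\alpha$ for $D$, and compatible systems $f_\alpha^\flat$ of $p$-power roots of $f_\alpha$ in $\overline{C(X)}$. On overlaps, $f_\alpha^\flat/f_\beta^\flat$ is a unit of $\hO^\flat$. The Teichm\"uller lifts of these units glue the free modules $[f_\alpha^\flat]^{-1}\bB_{\dR}^+$ to an invertible module $\bB_{\dR}^+(D)$ on $X^+$.

For $g\in G$ we have $g[f_\alpha^\flat]=[\epsilon]^{\kappa_\alpha(g)}[f_\alpha^\flat]$, where $\kappa_\alpha:G\to\bZ_p$ is the Kummer character of $f_\alpha$. This makes $\bB_{\dR}^+(D)$ an equivariant bundle, independent of the choices. Its reduction modulo $t$ is the pullback of $\cO(D)$. It has an invariant section $1$, which generates it away from $D$. We put $\bL(mD)=\bL|_{X^+}\otimes\bB_{\dR}^+(D)^{\otimes m}$.
\end{construction}

\subsection{A Serre-type theorem}
In this subsection, cohomology of $\cO^+/p$-modules is taken in the analytic topology. A spectral space of Krull dimension at most $d$ has cohomological dimension at most $d$ \cite{Sche}. This applies to $|X^+|$.

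We need the following theorem of Bhatt \cite{Bha}, in the form given in \cite[Prop. 3.6]{BMP}.

\begin{thm}[Bhatt]\label{thm:Bhatt}
Let $R$ be an excellent local domain of residue characteristic $p$. Let $Z$ be an integral proper $R$-scheme with absolute integral closure $Z^+$, and let $\mathcal M$ be a semiample line bundle on $Z$. Then $\rH^q(Z^+/p,\mathcal M)=0$ for $q>0$.
\end{thm}

By a \emph{model} we mean a flat projective $\cO_C$-scheme whose generic fiber is some $X_i$. Admissible blow-ups of models are models. So Raynaud's theory identifies the ringed space $(|X^+|,\cO^+/p)$ with the limit of the schemes $\fX/p$, where $\fX$ runs through all models.

\begin{lem}\label{lem:semiample}
If $\mathcal M$ is a semiample line bundle on a model, then $\rH^q(X^+,\mathcal M\otimes\cO^+/p)=0$ for $q>0$.
\end{lem}

\begin{proof}
Every class comes from $\rH^q(\fX/p,\mathcal M)$ for some model $\fX$. Descend $(\fX,\mathcal M)$ to a flat projective scheme $Z$ with a semiample line bundle over a local subring $R\subset\cO_C$, essentially of finite type over $\bZ$ and dominated by $\cO_C$. The scheme $Z$ is integral, since it is flat with integral generic fiber.

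The map of ringed spaces $(|X^+|,\cO^+)\to\fX$ factors through the absolute integral closure of $\fX$, which maps to $Z^+$. Hence the map
\[\RG(\fX/p,\mathcal M)=\RG(Z/p,\mathcal M)\otimes_R^{\mathrm L}\cO_C\longrightarrow\RG(X^+,\mathcal M\otimes\cO^+/p)\]
factors through $\RG(Z^+/p,\mathcal M)\otimes_R^{\mathrm L}\cO_C$. By Theorem \ref{thm:Bhatt}, this complex has no cohomology in positive degrees.
\end{proof}

\begin{dfn}
A vector bundle $V$ on $X^+$ is \emph{regular} if it has a locally free $\cO^+$-lattice $V^+$ such that $V^+/p$ is generated by global sections and has no higher cohomology.
\end{dfn}

For example, $\hO$ is regular by Lemma \ref{lem:semiample}.

\begin{prop}\label{prop:Serre}
For every vector bundle $V$ on $X^+$, the bundle $V(mD)$ is regular for all large $m$.
\end{prop}

\begin{proof}
Treating the residue classes of $m$ modulo $a$ separately, it is enough to consider the twists $V(l)=V\otimes\pi^*\cO(l)$.

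We first construct a lattice. A lattice that is locally generated by finitely many sections is locally free. Indeed, at a given point some of the generators form a basis over the valuation ring, and the others are $\cO^+$-linear combinations of these nearby.

Let $U_k\subset U_k''\subset U_k'$ be defined by the inequalities $|p^{1/2}x_j|\leq|x_k|$ and $|px_j|\leq|x_k|$ respectively. The closure of $U_k''$ lies in $U_k'$. Let $\Lambda_k$ be the lattice on $U_k'$ spanned by finitely many generators of $V(U_k')$. On $U_j\cap(U_k'\setminus U_k'')$ we have $|x_k|<|p^{1/2}x_j|$, so $x_k^l\Lambda_k\subset x_j^l\Lambda_j$ there once $l$ is large. For such $l$, the sum of the extensions by zero of the $x_k^l\Lambda_k$ is locally finitely generated. It is therefore a locally free lattice in $V(l)$. Untwisting gives a locally free lattice $V^+\subset V$.

The bundle $V^+/p$ descends to a vector bundle $\mathcal E$ on $\fX/p$ for some model $\fX$. We may take $\fX$ to be an admissible blow-up of a model that is finite over $\bP^d_{\cO_C}$. It then has an ample line bundle $\mathcal A$ with generic fiber $\cO(e)$ for some $e\geq1$. Choose an exact sequence
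\[0\to\mathcal K\to\mathcal P_d\to\cdots\to\mathcal P_0\to\mathcal E\to0\]
in which each $\mathcal P_j$ is a finite sum of powers of $\mathcal A$. It is locally split, so it stays exact on $X^+$.

Take $l_1$ so large that each power of $\mathcal A$ occurring here becomes globally generated on $\fX$ after twisting by $\mathcal A^{l_1}$. Twist the sequence by $\mathcal A^{l_1}\otimes\cO(l_2)$ for any $l_2\geq0$. The twists of the $\mathcal P_j$ are globally generated, and they are acyclic on $X^+$ by Lemma \ref{lem:semiample}. As $|X^+|$ has cohomological dimension at most $d$, the twist of $\mathcal E$ is acyclic too. So $V(el_1+l_2)$ is regular.
\end{proof}

\begin{lem}\label{lem:regular}
Let $V$ be regular, with lattice $V^+$. Put $M=\rH^0(X^+,V)$ and $M^+=\rH^0(X^+,V^+)$.
\begin{enumerate}
\item We have $M^+/p=\rH^0(X^+,V^+/p)$, and finitely many elements $s_1,\dots,s_k\in M^+$ generate $V^+$. Moreover $\rH^q(X^+_v,V)=0$ for $q>0$.
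\item For a complete algebraically closed extension $C'$ of $C$, the map
\[M^+/p\otimes_{\cO_C}\cO_{C'}\longrightarrow\RG_{\et}(X^+\times_CC',V^+/p)\]
is an almost isomorphism.
\item If $V$ is equivariant, then some open subgroup of $G$ preserves $V^+$ and fixes each $s_j$ modulo $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\rH^1(X^+,V^+/p)=0$, a section of $V^+/p$ lifts successively to every $V^+/p^r$, hence to $V^+$. Finitely many such lifts generate $V^+$, by quasi-compactness and Nakayama's lemma.

Cover $X^+$ by finitely many rational subsets of the $U_k$ on which $V^+$ is free. Let $K^\bullet$ be the \v Cech complex of $V^+$. Its terms are $p$-complete and $p$-torsion free. The complex $K^\bullet/p$ almost computes the cohomology of $V^+/p$, so it is almost exact in positive degrees. The same then holds for $K^\bullet$, and inverting $p$ finishes Item (1). The complex $K^\bullet/p\otimes_{\cO_C}\cO_{C'}$ almost computes the target in Item (2), which follows by flatness.

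The lattice $M^+$ is open in $M$. So $gs_j-s_j\in pM^+$ for all $g$ in an open subgroup. For such $g$, the sections $gs_j$ again generate $V^+$. This gives Item (3).
\end{proof}

\section{Functionals at a Gauss point: The projective case}\label{sec:global}

Fix a Gauss point $x$ of $X^+$, with $F$, $C'$ and $H$ as in \S\ref{sec:review}. For an equivariant vector bundle $V$, the group $H$ acts diagonally on the space $N_x(V)$ of \eqref{eq:N}. The goal of this section is the following result.

\begin{thm}\label{thm:key}
Let $V$ be a regular equivariant vector bundle on $X^+$. Let $W$ be a finite-dimensional continuous semilinear representation of $H$ over $C'$. Then every continuous $C'$-linear $H$-equivariant map $N_x(V)\to W$ is zero.
\end{thm}

In proving this we may shrink $H$ to an open subgroup. We then replace $F$ by the fixed field of that subgroup.

\subsection{Galois cohomology}
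Let $F_0$ be the completion of $C(T_1,\dots,T_d)$ for the Gauss norm. Put $F_{0,m}=F_0(T_1^{1/p^m},\dots,T_d^{1/p^m})$, and let $F_{0,\infty}$ be the completed union of these fields. It is perfectoid and carries an action of $\Gamma=\bZ_p^d$. Expanding in fractional monomials gives a $\Gamma$-equivariant projection $F_{0,\infty}\to F_{0,m}$ of norm one.

\begin{lem}\label{lem:Galois}
Let $H$ be the absolute Galois group of a finite extension of $F_0$.
\begin{enumerate}
\item The group $H$ has $p$-cohomological dimension at most $d$, and $\rH^d(H,C')\neq0$.
\item Let $Q^+$ be a $p$-complete $p$-torsion free $\cO_C$-module with a continuous linear action of $H$. If $\rH^q(H,Q^+/p)$ is almost zero, then $\rH^q(H,Q^+[1/p])=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For Item (1): The group $H$ is a closed subgroup of the absolute Galois group of $C(T_1,\dots,T_d)$, which has cohomological dimension $d$. By almost purity, $\rH^d(G_{F_0},C')=\rH^d(\Gamma,F_{0,\infty})$. This has $\rH^d(\Gamma,F_0)=F_0$ as a direct summand. Restriction to an open subgroup is injective, by corestriction.

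For Item (2): A cocycle $c$ with values in $Q^+$ satisfies $p^{1/2}c=\partial b+p^{1/2}(p^{1/2}c')$, where $b$ and $c'$ have values in $Q^+$ and $c'$ is a cocycle. Iterating, we see that $p^{1/2}c$ is a coboundary.
\end{proof}

\subsection{The twisted form}
Let $H$ act diagonally on $\mathcal Y=X^+\times_CC'$, and put $Y=\mathcal Y/H$. Concretely, $Y=\varprojlim Y_i$, where $Y_i$ is the projective $F$-variety obtained by twisting $X_{i,F}$ by $H\to\Gal(X_i/X)$. So $Y$ is a spatial diamond, $|Y|$ has Krull dimension at most $d$, and $\mathcal Y\to Y$ is an $H$-torsor.

The point $x\in X^+(C')$ is a fixed point of $H$ on $\mathcal Y$. It descends to a closed point $y:\Spa(F,\cO_F)\to Y$.

\begin{prop}\label{prop:cd}
Let $\mathcal F$ be a sheaf of $\cO^+/p$-modules on $Y_{\et}$ whose stalk at $y$ is zero. Then $\rH^q(Y,\mathcal F)$ is almost zero for $q>d$.
\end{prop}

\begin{proof}
Let $\nu:Y_{\et}\to|Y|$ be the natural map. Since $|Y|$ has cohomological dimension at most $d$, it suffices to show that $\mathrm R^q\nu_*\mathcal F$ is almost zero for $q>0$.

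Let $z\in|Y|$. Let $E$ be a completed algebraic closure of its completed residue field, and let $\bar z=\Spa(E,E^+)$ be a geometric point above $z$. The stalk of $\mathrm R^q\nu_*\mathcal F$ at $z$ is $\rH^q(G_z,\mathcal F_{\bar z})$, where $G_z$ is the stabilizer of $E^+$ in the absolute Galois group of the residue field; see \cite[\S21]{Sch3}. The stalk at $y$ is zero, so assume $z\neq y$.

\emph{Step 1. The fixed field of some open subgroup of $G_z$ is perfectoid.}

Lift $\bar z$ to $\mathcal Y$. This gives an embedding $C'\subset E$ and a point $w\in X^+(E)$. We also view $x$ as an $E$-point of $X^+$. Each $\sigma\in G_z$ restricts on $C'$ to some $h\in H$, and
\begin{equation}\label{eq:same}
\sigma(b(x))=(hb)(x),\qquad\sigma(b(w))=(hb)(w)
\end{equation}
for all $b\in\overline{C(X)}$ that are regular at $w$.

Since $z\neq y$, the points $x$ and $w$ have distinct images in $X_i(E)$ for some $i$. Choose an affine open $\Spec A\subset X_i$ containing the image of $w$. It also contains the image of $x$, which is the generic point. Choose generators $a_1,\dots,a_r$ of the $C$-algebra $A$ with $a_1(x)\neq a_1(w)$. Replacing $a_j$ by $a_j+a_1$ when necessary, we may assume that $a_j(x)\neq a_j(w)$ for all $j$. Pick distinct $\lambda_1,\lambda_2\in C$ different from all these values, and put
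\[u_{jk}=\frac{a_j(x)-\lambda_k}{a_j(w)-\lambda_k}\in E^\times\qquad(1\leq j\leq r,\ k=1,2).\]
Then
\[\frac1{u_{jk}-1}=\frac{a_j(w)-\lambda_k}{a_j(x)-a_j(w)}.\]
Subtracting the equations for $k=1$ and $k=2$ recovers $a_j(x)-a_j(w)$. Hence all $a_j(x)$ and $a_j(w)$ lie in the field generated over $C$ by the $u_{jk}$. So $E$ is a completed algebraic closure of that field.

Let $G_z'\subset G_z$ be the open subgroup of those $\sigma$ for which $h$ acts trivially on $X_i$. Let $b\in\overline{C(X)}$ be a $p^l$-th root of $a_j-\lambda_k$. It is regular and non-zero at $w$. For $\sigma\in G_z'$, the element $h$ multiplies $b$ by a root of unity, so $\sigma$ fixes $b(x)/b(w)$ by \eqref{eq:same}. Thus $G_z'$ fixes a compatible system of $p$-power roots of each $u_{jk}$.

Let $P\subset E$ be the closure of the field generated over $C$ by these roots. It is a completed residue field of the perfectoid torus $\varprojlim_{p}\mathbb G_m^{2r}$, so it is perfectoid. The field $E$ is a completed algebraic closure of $P$. By \cite{Ax}, the fixed field of any open subgroup of $G_z'$ is the completion of an algebraic extension of $P$. It is therefore perfectoid.

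\emph{Step 2. Almost vanishing.}

Let $G''\subset G_z'$ be an open subgroup that is normal in $G_z$. The finite group $\Delta=G_z/G''$ acts faithfully on the perfectoid field $L=E^{G''}$, hence on its tilt $L^\flat$. So some element of $\fm_{L^\flat}$ has non-zero trace under $\Delta$. Taking its $p$-power roots, we get elements of $\fm_{L^\flat}$ whose traces have absolute value arbitrarily close to $1$.

We have $\cO_L/p=\cO_{L^\flat}/p^\flat$ and $\fm_L\subset E^+$. It follows that every element of $\fm_C$ is, in $E^+/p$, the trace of a $G''$-invariant element. Such a trace kills $\rH^q(\Delta,\mathcal F_{\bar z}^{G''})$ for $q>0$. Passing to the colimit over $G''$, we find that $\rH^q(G_z,\mathcal F_{\bar z})$ is almost zero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:key}}]
Keep the notation of Lemma \ref{lem:regular}, and put
\[N^+=\Ker\big(M^+\hot_{\cO_C}\cO_{C'}\to V_x^+\big).\]
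The map here is a surjection onto a finite free module. So $N^+$ is a direct summand of its source, and $N^+[1/p]=N_x(V)$.

Suppose that there is a non-zero map $N_x(V)\to W$. Replacing $W$ by the image, we may assume that the map is surjective and that $W\neq0$. Choose a basis of $W$ and let $W^+$ be the lattice that it spans. Shrink $H$ so that it preserves $V^+$ and $W^+$, and fixes the $s_j$ and the basis of $W^+$ modulo $p$.

The $s_j$ give an $H$-equivariant surjection $(\cO^+/p)^k\to V^+/p$ on $\mathcal Y$. It descends to an exact sequence
\[0\to\mathcal K\to(\cO^+/p)^k\to\mathcal V\to0\]
on $Y_{\et}$. For a sheaf $\mathcal F$, let $\mathcal F_!=\Ker(\mathcal F\to y_*y^*\mathcal F)$ be its extension by zero from $Y\setminus\{y\}$. This is an exact functor of $\mathcal F$.

By Lemma \ref{lem:regular}(2), the complex $\RG(\mathcal Y,\mathcal V_!)$ is almost $N^+/p$, placed in degree $0$. By the same lemma for $\hO$, together with Lemma \ref{lem:basic}(3), the complex $\RG(\mathcal Y,(\cO^+/p)_!)$ is almost zero. The Hochschild--Serre spectral sequence now shows that $\rH^d(Y,\mathcal V_!)$ is almost $\rH^d(H,N^+/p)$, and that $\rH^d(Y,(\cO^+/p)_!)$ is almost zero. In the exact sequence
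\[\rH^d\big(Y,(\cO^+/p)_!\big)^k\to\rH^d(Y,\mathcal V_!)\to\rH^{d+1}(Y,\mathcal K_!),\]
the last term is almost zero by Proposition \ref{prop:cd}. Hence $\rH^d(H,N^+/p)$ is almost zero.

The $H$-module $(N^+\otimes(W^+)^\vee)/p$ is a finite sum of copies of $N^+/p$. So Lemma \ref{lem:Galois}(2) gives
\[\rH^d\big(H,N_x(V)\otimes_{C'}W^\vee\big)=0.\]
On the other hand, we have an equivariant surjection $N_x(V)\otimes_{C'}W^\vee\to C'$, with a continuous linear section. Its kernel has vanishing $\rH^{d+1}$, by both parts of Lemma \ref{lem:Galois}. The long exact sequence gives $\rH^d(H,C')=0$, contradicting Lemma \ref{lem:Galois}(1).
\end{proof}

\section{Functionals at a Gauss point: The small affine case}\label{sec:local}

Let $U$ be as in Theorem \ref{thm:local}, and put $\Pi=\pi_1(U)$. Then $\widetilde U=\Spa(S,S^+)$ is affinoid perfectoid. Let $F$ be the completed residue field of the Shilov point of $U$; it is finite over $F_0$. Let $C'$ be a completed algebraic closure of $F$, and let $H$ be the absolute Galois group of $F$.

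Here a \emph{Gauss point} is a point $x\in\widetilde U(C')$ above the Shilov point. It determines a homomorphism $H\to\Pi$ for which evaluation at $x$ is equivariant. Lemma \ref{lem:basic}(1) holds for $\widetilde U$, with the same proof. For a $v$-vector bundle $V$ on $U$, put $M=V(\widetilde U)$ and $N_x(V)=\Ker(M\hot_CC'\to V_x)$.

\begin{prop}\label{prop:localkey}
Let $W$ be a finite-dimensional continuous semilinear representation of $H$ over $C'$. Then every continuous $C'$-linear $H$-equivariant map $\mu:N_x(V)\to W$ is zero.
\end{prop}

We need one estimate. For a finite extension $L$ of $F_0$, let $H_m$ be the absolute Galois group of $L_m=LF_{0,m}$. Let $\kappa_m:H_m\to\bZ_p$ be the Kummer character of $T_1^{1/p^m}$.

\begin{lem}\label{lem:estimate}
There is a constant $c$, depending only on $[L:F_0]$, with the following property. Let $a\in\cO_{C'}$ be $H_m$-invariant modulo $p^r$, and suppose that $a\kappa_m$ is a coboundary with values in $\cO_{C'}/p^r$. Then $|a|\leq|p^{r-c}|$.
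\end{lem}

\begin{proof}
By Ax's theorem \cite{Ax}, an element of $\cO_{C'}$ that is invariant modulo $p^r$ under a closed subgroup is congruent modulo $p^{r-3}$ to an invariant element. So, at the cost of replacing $r$ by $r-3$, we may assume that $a\in\cO_{L_m}$. The fields $L_m$ and $C$ have the same value group. Multiplying by a unit, we may therefore assume that $a\in\cO_C$.

The character $\kappa_m$ extends to $G_{F_{0,m}}$. Put $e=[L_m:F_{0,m}]\leq[L:F_0]$. By corestriction, there is $w\in\cO_{C'}$ with
\[ea\kappa_m(h)\equiv hw-w\pmod{p^{r-3}}\qquad(h\in G_{F_{0,m}}).\]
Applying Ax's theorem again, we may take $w\in F_{0,\infty}$, with the congruence now modulo $p^{r-6}$. Projecting to $F_{0,m}$ kills the right side. As $\kappa_m$ maps $G_{F_{0,m}}$ onto $\bZ_p$, we get $|ea|\leq|p^{r-6}|$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:localkey}}]
For $a\in S$ and $s\in M$, put
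\[\langle a,s\rangle=\mu\big(as\otimes1-s\otimes a(x)\big).\]
This pairing is continuous, $C$-bilinear and $H$-equivariant. It vanishes when $a$ is constant, and it satisfies
\begin{equation}\label{eq:Leibniz}
\langle ab,s\rangle=\langle a,bs\rangle+a(x)\langle b,s\rangle.
\end{equation}
Since $M\otimes_SC'=V_x$, the elements $as\otimes1-s\otimes a(x)$ span a dense subspace of $N_x(V)$. So it is enough to show that the pairing is zero.

\emph{Step 1.} Let $U'$ be a finite level of $\widetilde U$. Let $T_1,\dots,T_d$ be the pullbacks of the coordinates along \emph{any} finite \'etale map $U'\to U$. We claim that $\langle T_1,s\rangle=0$ for all $s$.

The bundle $V$ is given by a finite projective module over the perfectoid cover of $U'$ obtained by adjoining all $p$-power roots of the $T_j$. So sections defined over finite \'etale covers of that space are dense in $M$, and we may assume that $s$ is one of them.

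The image of $x$ in $U'$ is a Shilov point. Hence its residue field is finite over the field $F_0$ formed with these coordinates. Choose a finite extension $L$ of this residue field such that $H_\infty=\bigcap_mH_m$ fixes $s$. The fixed field of $H_\infty$ is perfectoid, so $W$ has a basis fixed by $H_\infty$. We use this basis to define coordinates and a norm on $W$.

Choose a $\Pi$-invariant norm on $M$ with $\|as'\|\leq|a|\,\|s'\|$. Rescale $\mu$ and $s$ so that $\|\langle a,s'\rangle\|\leq|a|\,\|s'\|$ and $\|s\|\leq1$. Given $r$, choose $m$ so large that $H_m$ fixes $s$ and the basis of $W$ modulo $p^r$.

Let $\bT=\Spa C\langle f^{\pm1}\rangle$. Under the isomorphism $\rH^1(\bT_v,\hO)\cong\Omega^1(\bT)$, the Kummer class of a unit $u$ goes to $d\log u$ \cite[Prop. 3.23 and Lem. 3.24]{Sch2}. For $u=\exp(p^2f)$ we have $d\log u=p^2f\,d\log f$. Hence there are an integer $b\geq2$ and a function $\xi$ of norm at most $1$ on the universal cover of $\bT$ such that
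\[h\xi-\xi-p^b\kappa_f(h)f\in\bZ_p\qquad(h\in\pi_1(\bT)),\]
where $\kappa_f$ is the Kummer character of $f$. Pull $\xi$ back to $\widetilde U$ along the map given by $f=T_1^{1/p^m}$. The integer $b$ does not depend on $m$.

Let $s'=f^js$ with $j\geq0$. Then $H_m$ fixes $s'$ modulo $p^r$. So for $h\in H_m$ we have
\[h\langle f,s'\rangle\equiv\langle f,s'\rangle,\qquad h\langle\xi,s'\rangle-\langle\xi,s'\rangle\equiv p^b\kappa_m(h)\langle f,s'\rangle\pmod{p^r}.\]
Applying Lemma \ref{lem:estimate} to each coordinate gives $\|\langle f,s'\rangle\|\leq|p^{r-b-c}|$. By \eqref{eq:Leibniz},
\[\langle T_1,s\rangle=\sum_{j=0}^{p^m-1}f(x)^{p^m-1-j}\langle f,f^js\rangle,\]
so $\langle T_1,s\rangle$ satisfies the same bound. As $r$ is arbitrary, the claim follows.

\emph{Step 2.} Now let the $T_j$ be the given coordinates, and let $g\in\cO(U')$ have sufficiently small norm. Since $U'$ is \'etale over the torus, the implicit function theorem gives an automorphism of $U'$ that sends $T_1$ to $T_1+g$ and fixes the other $T_j$. Apply Step 1 to $U'\to U$ and to its composite with this automorphism. We get $\langle g,s\rangle=0$. By linearity this holds for all $g\in\cO(U')$, and by density for all $g\in S$.
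\end{proof}

\section{The Riemann--Hilbert functor: Proof of Theorems \ref{thm:main} and \ref{thm:local}}\label{sec:proof}

We treat the two settings together.

\begin{thm}\label{thm:ff}
Let $(\mathcal X,\mathcal G)$ be either $(X^+,G)$ or $(\widetilde U,\pi_1(U))$. Let $\bL$ and $\bM$ be $\mathcal G$-equivariant $\bB_n$-bundles on $\mathcal X$. In the first case, assume that $V=\bL/t$ is regular. Then $\bL$ is acyclic and generated by global sections. Every continuous $B_n[\mathcal G]$-linear map
\[\phi:\rH^0(\mathcal X,\bL)\to\rH^0(\mathcal X,\bM)\]
comes from a unique morphism of equivariant $\bB_n$-bundles $\bL\to\bM$.
\end{thm}

\begin{proof}
In both cases $V=\bL/t$ is acyclic and generated by finitely many sections; in the first case this is Lemma \ref{lem:regular}(1). By d\'evissage the same holds for $\bL$, and
\[\rH^0(\mathcal X,\bL)/t=\rH^0(\mathcal X,V)=:M.\]
By the open mapping theorem, $M$ carries the quotient topology.

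Fix a Gauss point $x$. The fibers $\bL_x$ and $\bM_x$ are finite free $\bB_n(C')$-modules with semilinear actions of $H$. Choose sections $e_1,\dots,e_r$ of $\bL$ that give a basis of $\bL_x$. Define a $\bB_n(C')$-linear map $\psi_x:\bL_x\to\bM_x$ by $\psi_x(e_j(x))=\phi(e_j)(x)$. Put
\[\delta(s)=\phi(s)(x)-\psi_x(s(x)).\]
This is a continuous $B_n$-linear map $\rH^0(\mathcal X,\bL)\to\bM_x$ that kills each $e_j$. We show by induction on $k$ that its image lies in $t^k\bM_x$. The case $k=0$ is trivial.

Suppose that this holds for some $k<n$, and put $W=t^k\bM_x/t^{k+1}\bM_x$. Then $\delta$ induces a continuous $C$-linear map $M\to W$, and hence a continuous $C'$-linear map
\[\bar\delta:M\hot_CC'\to W.\]
Since $\phi$ is equivariant, every $h\in H$ satisfies
\[(h\delta h^{-1}-\delta)(s)=(\psi_x-h\psi_xh^{-1})(s(x)).\]
The left side lies in $t^k\bM_x$. So $\psi_x-h\psi_xh^{-1}$ induces a $C'$-linear map $V_x\to W$, through which $h\bar\delta h^{-1}-\bar\delta$ factors. Thus the restriction of $\bar\delta$ to $N_x(V)$ is equivariant. It is zero by Theorem \ref{thm:key} or Proposition \ref{prop:localkey}. Therefore $\bar\delta$ factors through $V_x$. As it kills a basis of $V_x$, it is zero. This completes the induction, and we conclude that
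\begin{equation}\label{eq:pointwise}
\phi(s)(x)=\psi_x(s(x))
\end{equation}
for all sections $s$ and all Gauss points $x$.

Let $\mathcal U$ be one of the affinoids $U_k$ in the first case, and $\widetilde U$ in the second. Global sections generate $\bL(\mathcal U)$. Suppose that $\sum a_js_j=0$, where $a_j\in\bB_n(\mathcal U)$ and the $s_j$ are global sections. By \eqref{eq:pointwise}, the section $\sum a_j\phi(s_j)$ vanishes at every Gauss point. It is then zero by Lemma \ref{lem:basic}(1). So there is a unique $\bB_n$-linear map $\bL|_{\mathcal U}\to\bM|_{\mathcal U}$ sending each global section $s$ to $\phi(s)$. Since global sections generate $\bL$, these maps glue, and the resulting morphism is equivariant and unique.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:local}}]
By Proposition \ref{prop:Serre}, there is $m_0$ such that $(\bL/t)(mD)$ is regular for all $m\geq m_0$. Apply Theorem \ref{thm:ff} to $\bL(mD)$ and $\bM(mD)$. Twisting is an equivalence on equivariant bundles. So, by Lemma \ref{lem:basic}(2), the equivariant morphisms $\bL(mD)\to\bM(mD)$ are exactly the morphisms $\bL\to\bM$ on $X$. This proves Theorem \ref{thm:main}.

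Theorem \ref{thm:local} follows from the second case of Theorem \ref{thm:ff}, by descent along the $\pi_1(U)$-torsor $\widetilde U\to U$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollaries \ref{cor:filtered} and \ref{cor:RH}}]
The section $1$ generates $\bB_{\dR}^+(D)$ at every Gauss point. So the maps $\bV_m\to\bV_{m+1}$ are injective, by Lemma \ref{lem:basic}(1).

Let $(\phi_m)_m$ be a morphism $\bV_\bullet(\bL)\to\bV_\bullet(\bM)$. For $m\geq m_0$, Theorem \ref{thm:main} gives a unique $\psi_m:\bL\to\bM$ with $\phi_m=\bV_m(\psi_m)$. The morphisms $\psi_m$ and $\psi_{m+1}$ induce the same map on $\bV_m(\bL)$, so they are equal. By injectivity of the transition maps, their common value also induces $\phi_m$ for $m<m_0$. Hence $\bV_\bullet$ is fully faithful.

If $\bL$ comes from $\rho$, its pullback to $X^+$ is $\rho\otimes_{B_n}\bB_n$. So $\bV_0(\bL)=\rho$ by Lemma \ref{lem:basic}(3). This proves Corollary \ref{cor:filtered}.

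For Corollary \ref{cor:RH}(1), compose $\bV_\bullet$ with the equivalence between Higgs bundles and $v$-vector bundles on a smooth proper rigid space \cite[Th. 1.1]{Heu}. For Corollary \ref{cor:RH}(2), compose it with the equivalence between Hitchin-small integrable connections on $\widetilde X_n$ and Hitchin-small $\bB_n$-local systems \cite[Th. 1.1 and its corollaries]{LMNQW}. The last assertion follows from Theorem \ref{thm:main}(2), applied with $m$ at least as large as the bound $m_0$ for both objects.
\end{proof}

\end{document}
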